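\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}
\newtheorem*{thD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wt}{\widetilde}
\newcommand{\Lt}{\widetilde{\Lambda}}
\newcommand{\Et}{\widetilde{\mathbf{E}}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Spd}{\operatorname{Spd}}
\newcommand{\Tr}{\operatorname{Tr}}
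\newcommand{\Gal}{\operatorname{Gal}}
\renewcommand{\phi}{\varphi}

\title{$B$-spaces and $(\varphi,\Gamma)$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berger proved that $B$-pairs, that is, $G_K$-equivariant vector bundles on the Fargues--Fontaine curve, are equivalent to $(\varphi,\Gamma)$-modules over the Robba ring. We remove the linearity from this theorem. Every separated $G_K$-equivariant adic space of finite type over the curve comes from a unique rigid analytic space over the Robba ring with actions of $\varphi$ and $\Gamma$. No smoothness, flatness or algebraicity is assumed. We deduce the equivalence for coherent sheaves and for torsors under any rigid analytic group, as well as a Sen theory for rigid spaces.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $k$ be a perfect field of characteristic $p>0$, put $K_0=W(k)[1/p]$, and let $K/K_0$ be finite and totally ramified. We write $G_K=\Gal(\overline K/K)$, $K_n=K(\mu_{p^n})$, $H_K=\Gal(\overline K/K_\infty)$ and $\Gamma=G_K/H_K$, and we denote by $\Cp$ the completion of $\overline K$. The main result of \cite{Ber08} is that the category of $B$-pairs $(W_e,W_{dR}^+)$ is equivalent to that of $(\phi,\Gamma)$-modules over the Robba ring $\mathbf B^\dagger_{\mathrm{rig},K}$. Fargues and Fontaine \cite{FF} later recognized $B$-pairs as the $G_K$-equivariant vector bundles on their curve $\cX$, the two members of the pair being the restrictions of the bundle away from and around a point $\infty$. Berger's theorem thus compares vector bundles on $\cX$ with vector bundles on an annulus $\cA^{[r,\infty)}$ defined over a discretely valued field.

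The theorem has since been extended to families over an affinoid \cite{KL,KP}, to $p$-adic Lie extensions containing an unramified twist of the cyclotomic one \cite{Por}, and to geometric bases \cite{KL} (see \cite{DMY} for recent work in this direction). The underlying descent is also known for pseudocoherent modules \cite{KL} and for suitable Banach modules with an orthonormal basis \cite{Sen93,Pan,RC}. These results concern modules over a base whose decompletion is given in advance. In this article we decomplete the spaces themselves.

A \emph{$B$-space} is an adic space $Z$, separated and of finite type over $\cX$, with a continuous action of $G_K$ lifting the action on $\cX$. A \emph{$(\phi,\Gamma)$-space} is a rigid analytic space $D$, quasi-compact and separated over $\cA^{[r,\infty)}$, with a continuous action of $\Gamma$ and an equivariant isomorphism $\phi^*D\simeq D|_{[pr,\infty)}$. As for modules, one passes to the limit $r\to\infty$. Base change attaches a $B$-space $Z(D)$ to every $(\phi,\Gamma)$-space $D$.

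\begin{thA}
The functor $D\mapsto Z(D)$ is an equivalence from the category of $(\phi,\Gamma)$-spaces to the category of $B$-spaces. A morphism is an open immersion, a closed immersion, surjective, smooth or \'etale if and only if its image is.
\end{thA}

The projective bundle of a $B$-pair is a $B$-space, but there are many others. One can take $\cX\times S$, where $S$ is a quasi-compact separated rigid space over $\Qp$ with a continuous action of $G_K$. For instance, $S$ may be a polydisc on which $G_K$ acts through the flow of a small analytic vector field. One can take a quasi-compact separated rigid space over $\Cp$ with a semilinear Galois action, placed over the point $\infty$. One can then pass to invariant closed or quasi-compact open subspaces, blow them up, and glue.

Theorem A gives an equivalence for the objects that live on a $B$-space.

\begin{thB}
Let $D$ be a $(\phi,\Gamma)$-space and let $Z=Z(D)$. Base change is an equivalence:
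\begin{enumerate}
\item from $(\phi,\Gamma)$-equivariant coherent sheaves on $D$ to $G_K$-equivariant coherent sheaves on $Z$, under which vector bundles correspond to vector bundles;
\item from $(\phi,\Gamma)$-equivariant $G$-torsors on $D$ to $G_K$-equivariant $G$-torsors on $Z$, for every rigid analytic group $G$ over $\Qp$.
\end{enumerate}
\end{thB}

Berger's theorem is the case of vector bundles on $Z=\cX$. Its version in families is the case $Z=\cX\times S$ with the trivial action on $S$. In (2), the group need not be linear, algebraic or quasi-compact, so the Tannakian formalism does not apply. Torsors in this generality were studied by Heuer \cite{Heu} in $p$-adic non-abelian Hodge theory.

On a $(\phi,\Gamma)$-space the action of $\Gamma$ can be differentiated. Let $X$ be the usual variable of the Robba ring and $t=\log(1+X)$. We define a \emph{$(\phi,\nabla)$-space} by replacing the action of $\Gamma$ with a vector field that commutes with $\phi$ and lifts $t(1+X)\,d/dX$.

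\begin{thC}
\begin{enumerate}
\item The category of $(\phi,\nabla)$-spaces is the direct limit over $m$ of the categories of $B$-spaces for the fields $K_m$.
\item Let $Z$ be a quasi-compact separated rigid space over $\Cp$ with a continuous semilinear action of $G_K$. Then $Z$ comes from a rigid space over some $K_n$ with a continuous semilinear action of $\Gamma$, and it carries a canonical vector field $\Theta$. It descends to $K$, together with its action, if and only if $\Theta=0$.
\end{enumerate}
\end{thC}

Part (2) is a nonlinear form of Sen's theory \cite{Sen80}. The vector field also allows one to resolve the singularities of all the fibres outside $\infty$ at once.

\begin{thD}
If $Z$ is a reduced $B$-space, then there is a finite sequence of blow-ups $Z'\to Z$, with $G_K$-stable and nowhere dense centres, such that $Z'$ is smooth over $\cX\setminus\{\infty\}$.
\end{thD}

The finiteness hypothesis in Theorem A cannot be dropped. In \S\ref{hyp} we give an invariant open subset of $\cX$ that does not come from any annulus, and we state the correct form of the theorem for spaces that are only locally of finite type. We also show that invariant closed subspaces of $\cX\times\Spa\Cp$ need not descend. We do not treat non-separated spaces, or towers other than the cyclotomic one.

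The proof rests on the Tate--Sen estimates of \cite{CC,Col,BC}. To handle a singular affinoid, we lift a single generator of an open subgroup of $\Gamma$ to an ambient polydisc, and we descend first the polydisc and then the equations. This is in the spirit of the treatment of pseudocoherent modules in \cite{KL}, and it uses Kedlaya's noetherianity theorem \cite{Ked}. A $B$-space need not be covered by invariant affinoids, but some finite \'etale cover of it is, and we conclude with a theorem of Conrad and Temkin \cite{CT}.

\section{Background and complements}

This chapter collects what we need about period rings and about group actions on adic spaces.

\subsection{The curve and the annulus}

We use the notation of \cite[\S1.1]{Ber08} for period rings, so that $X=[\varepsilon]-1$. If $I\subset(0,\infty)$ is a compact interval with rational endpoints, let $\cY^I=\Spa(\wt{\mathbf B}^I,\wt{\mathbf B}^{I,\circ})$. These affinoids glue to a space $\cY$. Frobenius gives isomorphisms $\phi:\cY^{pI}\to\cY^I$, and $\cX=\cY/\phi^{\ZZ}$. The zeros of $t$ lie over a single point $\infty\in\cX$, whose residue field is $\Cp$.

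If $\min I$ is large, then $\mathbf B^I_K$ is the ring of functions on a closed annulus $\cA^I$ over a finite unramified extension of $K_0$, and $\phi:\cA^{pI}\to\cA^I$ is finite \'etale of degree $p$. The inclusions $\mathbf B^I_K\subset\wt{\mathbf B}^I$ define a map $\cY^{[r,\infty)}\to\cA^{[r,\infty)}$ that commutes with $\phi$ and $G_K$. The inverse image of $\cA^I$ is $\cY^I$.

We fix a large rational number $r$ and put $I=[r,pr]$. For a finite extension $L/K$ and $n$ large, let
\[
\Lt=\wt{\mathbf B}^I,\qquad \Lt_L=\Lt^{H_L},\qquad \Lambda_{L,n}=\phi^{-n}(\mathbf B_L^{p^nI}),\qquad \Lambda_n=\Lambda_{K,n}.
\]
These are $\Qp$-Banach algebras for the spectral norm, and $G_K$ acts on $\Lt$ by isometries. For $n$ large, let $\gamma_n$ be a generator of $\Gamma_n=\Gal(K_\infty/K_n)\simeq\Zp$.

\begin{prop}\label{known}
\begin{enumerate}
\item The rings $\Lt$ and $\Lt_K$ are strongly noetherian.
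\item If $L'/L$ is finite Galois, there is $\alpha\in\Lt_{L'}$ with $|\alpha|\le p$ and $\sum_{h\in H_L/H_{L'}}h(\alpha)=1$.
\item If $L/K$ is finite Galois, then $\bigcup_n\Lambda_{L,n}$ is dense in $\Lt_L$. For $n$ large, $\Lambda_{L,n}$ is a finite \'etale Galois $\Lambda_n$-algebra with group $H_K/H_L$.
\item There is $C>1$ such that the following holds for all large $n$. The $[\varepsilon^a]$ with $a\in\ZZ[1/p]\cap[0,p^{-n})$ form a Banach basis of $\Lt_K$ over $\Lambda_n$. The projection $\tau_n:\Lt_K\to\Lambda_n$ onto the coordinate $a=0$ commutes with $\Gamma$ and has norm at most $C$. On its kernel $\Lambda_n^\perp$, the operator $\gamma_n-1$ has an inverse of norm at most $C$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is \cite[Theorem 4.10]{Ked}. The other parts are the Tate--Sen conditions and the description of the normalized traces; see \cite[\S\S8--10]{Col}, \cite[\S4.2]{BC} and \cite[\S1.1]{Ber08}.
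\end{proof}

From now on, all levels $n$ are large enough for (4) to hold. We also need the following form of almost \'etaleness.

\begin{lemm}\label{idem}
Let $L/K$ be finite Galois. There are sequences $a_i,b_i\in\Lt_L$ with $a_i\to0$, $|a_i|\le p$ and $|b_i|\le1$, such that for $h\in H_K/H_L$ the sum $\sum_i a_ih(b_i)$ is $1$ if $h=1$ and $0$ otherwise.
\end{lemm}

\begin{proof}
Let $O$ be the image of $\Et_L^+\otimes\Et_L^+\to\prod_h\Et_L^+$, $a\otimes b\mapsto(ah(b))_h$. It is a perfect ring. Let $e$ be the idempotent of the factor $h=1$. Since $\Et_L/\Et_K$ is Galois with group $H_K/H_L$, we have $(\varepsilon-1)^Ne\in O$ for some $N$. Taking $p$-power roots, we find $y\ne0$ with $ye\in O$ and $|[y]^{-1}|\le p$. The map $W(\Et_L^+)\otimes W(\Et_L^+)\to W(O)$ is surjective modulo $p$, so $[ye]$ is the image of a $p$-adically convergent sum of tensors. It remains to divide by $[y]$.
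\end{proof}

\subsection{Groups acting on adic spaces}

We use the terminology of \cite{Hub}. In particular, morphisms of finite type are quasi-compact. Rigid spaces are viewed as adic spaces, and surjectivity refers to all points.

An affinoid $\Spa(\wt R,\wt R^+)$ over $\cY^I$ is \emph{of finite type} if it has a \emph{generating system}. By this we mean a finite family $x=(x_i)$ in $\wt R^+$ such that the map $\Lt\langle T\rangle\to\wt R$, $T_i\mapsto x_i$, is surjective and $\wt R^+$ is the integral closure of the image of $\Lt^\circ\langle T\rangle$. A family close enough to a generating system is again one. Indeed, by the open mapping theorem, the two differ by an automorphism $T_i\mapsto T_i+u_i$ with $|u_i|<1$.

An action of a profinite group on an adic space is \emph{continuous} if the space is covered by affinoids, each stable under an open subgroup that acts continuously on its ring. Every quasi-compact open subset then has an open stabilizer, and the stabilizer of every affinoid open subset acts continuously on its ring \cite[\S2]{SchLT}.

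\begin{defi}
A $\Qp$-Banach representation of an open subgroup of $\Gamma$ is \emph{analytic} if the operator norm $\|\gamma-1\|$ tends to $0$ as $\gamma\to1$.
\end{defi}

Completed tensor products and Banach quotients of analytic representations are analytic.

\begin{lemm}\label{auto}
A continuous action of an open subgroup of $\Gamma$ on a $K_0$-affinoid algebra $R$, by $K_0$-algebra automorphisms, is analytic. This applies in particular to $\Lambda_n$.
\end{lemm}

\begin{proof}
Give $R$ the quotient norm attached to generators $x_i$. If $|\gamma x_i-x_i|\le\eta<1$ for all $i$, then $|\gamma x^\nu-x^\nu|\le\eta$ for every monomial $x^\nu$. Hence $\|\gamma-1\|\le\eta$.
\end{proof}

\begin{prop}\label{quot}
Let a finite group $\Delta$ act on a separated rigid space $E'$ over $K_0$, freely on geometric points. Then there is a separated rigid space $E$ and a finite \'etale $\Delta$-torsor $E'\to E$.
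\end{prop}

\begin{proof}
If $E'$ is quasi-compact, this is a case of \cite[Theorem 1.2.2]{CT}. In general, one glues the quotients of the $\Delta$-stable quasi-compact open subsets.
\end{proof}

\section{$B$-spaces}

In this chapter we prove Theorem A. We begin with Banach modules, go on to affinoids, and then glue.

\subsection{Banach modules}

Descent along $H_K$ requires no finiteness assumption. The argument is Tate's.

\begin{prop}\label{Hdesc}
The functors $N\mapsto\Lt\hot_{\Lt_K}N$ and $M\mapsto M^{H_K}$ are inverse equivalences between Banach $\Lt_K$-modules and Banach $\Lt$-modules with a continuous semilinear action of $H_K$. Both preserve short exact sequences.
\end{prop}

\begin{proof}
By the Banach--Steinhaus theorem, we may assume that $H_K$ acts on $M$ by isometries. We first show that $\bigcup_LM^{H_L}$ is dense in $M$. Let $m\in M$ and $\eta>0$, and choose $L$ with $|hm-m|\le\eta$ for $h\in H_L$. Choose $L'/L$ Galois with $|hm-m|\le\eta/p^2$ for $h\in H_{L'}$, and take $\alpha$ as in Proposition \ref{known}(2). Put $m_1=\sum h(\alpha m)$, where $h$ runs over representatives of $H_L/H_{L'}$. Then $|m_1-m|\le p\eta$, and $|hm_1-m_1|\le\eta/p$ for $h\in H_L$. Iterating, we obtain an element of $M^{H_L}$ within $p\eta$ of $m$. In particular, $\bigcup_L\Lt_L$ is dense in $\Lt$.

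Let $\mu:\Lt\hot M^{H_K}\to M$ be the natural map. For $L/K$ Galois, let $\Tr$ be the sum over $H_K/H_L$. With the notation of Lemma \ref{idem}, put
\[
s_L(m)=\sum_ia_i\otimes\Tr(b_im)\qquad(m\in M^{H_L}).
\]
Then $|s_L(m)|\le p|m|$ and $\mu s_L(m)=m$, and $s_L\mu$ is the identity on the image of $\Lt_L\otimes M^{H_K}$. So $\mu$ has dense image, and $|x|\le p|\mu(x)|$ on a dense subspace. It follows that $\mu$ is an isomorphism.

Now let $N$ be given, and let $\alpha\in\Lt_L$ have trace $1$ and norm at most $p$. The map $x\mapsto\Tr(\alpha x)$ is a retraction of $\Lt_L\otimes N$ onto $N$ of norm at most $p$. As this bound does not depend on $L$, the map $N\to\Lt\hot N$ is a closed embedding. If $x\in\Lt\hot N$ is invariant and $x'\in\Lt_L\otimes N$ is within $\eta$ of $x$, then $\Tr(\alpha x')\in N$ is within $p\eta$ of $\Tr(\alpha x)=x$. Hence $x\in N$.

The last assertion holds because an equivalence preserves kernels and cokernels.
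\end{proof}

If $N$ is a Banach $\Lambda_n$-module and $m\ge n$, we write $N_m=\Lambda_m\otimes_{\Lambda_n}N$. It is a direct summand of $\Lt_K\hot_{\Lambda_n}N$, and the union of the $N_m$ is dense. An \emph{analytic $\Lambda_n$-module} is a Banach $\Lambda_n$-module with a semilinear analytic action of an open subgroup of $\Gamma$.

\begin{prop}\label{unique}
Let $V$ be an analytic representation and $N$ an analytic $\Lambda_n$-module. Let $f:V\to\Lt_K\hot_{\Lambda_n}N$ be continuous, $\Qp$-linear, and equivariant for an open subgroup of $\Gamma$. Then $f(V)\subset N_m$ for $m$ large.
\end{prop}

\begin{proof}
Choose $m\ge n$ such that $\gamma=\gamma_m$ commutes with $f$ and $\|\gamma-1\|<1/C$ on $V$, on $N$ and on $\Lambda_n\hot_{\Qp}N$. Let $W$ be one of the last two spaces. On $\Lambda_m^\perp\hot_{\Qp}W$ we have
\[
\gamma\otimes\gamma-1=(\gamma-1)\otimes1+\gamma\otimes(\gamma-1),
\]
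so this operator has an inverse of norm at most $C$. Now $\Lambda_m^\perp\hot_{\Lambda_n}N$ is the Banach cokernel of the equivariant map
\[
\Lambda_m^\perp\hot_{\Qp}\Lambda_n\hot_{\Qp}N\to\Lambda_m^\perp\hot_{\Qp}N,\qquad x\otimes\lambda\otimes y\mapsto x\lambda\otimes y-x\otimes\lambda y.
\]
Hence $\gamma-1$ has an inverse of norm at most $C$ on this cokernel as well. The map $g=(1-\tau_m)f$ satisfies $g=(\gamma-1)^{-1}g(\gamma-1)$. Therefore $\|g\|\le C\|\gamma-1\|_V\|g\|$, and $g=0$.
\end{proof}

Let $c_0(J,\Lt_K)$ be the Banach module with orthonormal basis $(e_j)_{j\in J}$. The next lemma is Sen's approximation argument, applied to a single operator.

\begin{lemm}\label{sen}
Let $\sigma$ be a continuous $\gamma_m$-semilinear endomorphism of $P=c_0(J,\Lt_K)$ such that $|\sigma e_j-e_j|\le C^{-3}$ for all $j$. Then $\gamma_m\mapsto\sigma$ extends to a continuous action of $\Gamma_m$ on $P$, and $P=\Lt_K\hot_{\Lambda_m}N$ for a $\Gamma_m$-stable analytic $\Lambda_m$-module $N$.
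\end{lemm}

\begin{proof}
Write $\gamma=\gamma_m$ and $\tau=\tau_m$. We work in the Banach algebra of bounded $J\times J$ matrices over $\Lt_K$ whose columns tend to $0$, on which $\gamma$ and $\tau$ act entrywise. Let $1+u$ be the matrix of $\sigma$, and put $F(Y)=u(1+\gamma Y)$. Consider the map
\[
Y\mapsto(\gamma-1)^{-1}\bigl(Y\cdot\tau F(Y)-(1-\tau)F(Y)\bigr)
\]
on the set of $Y$ with $\tau Y=0$ and $|Y|\le C^{-1}$. By Proposition \ref{known}(4), it preserves this set and is $C^{-1}$-Lipschitz. Its fixed point satisfies
\[
(1+u)\,\gamma(1+Y)=(1+Y)\bigl(1+\tau F(Y)\bigr).
\]
The columns of $1+Y$ thus form an orthonormal basis of $P$ in which the matrix of $\sigma$ has entries in $\Lambda_m$ and is within $C^{-2}$ of the identity. Let $N$ be their closed $\Lambda_m$-span.

The matrix of every power of $\sigma$ is also within $C^{-2}$ of the identity. Since $\Lambda_m$ is analytic, we get $\|\sigma^{p^i}-1\|_N<1$ for some $i$. The binomial formula then shows that $\|\sigma^{p^i}-1\|_N\to0$ as $i\to\infty$. So $\sigma$ generates an analytic action of $\Gamma_m$ on $N$, and hence a continuous action on $P$.
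\end{proof}

\begin{prop}\label{cover}
Let $M$ be a Banach $\Lt_K$-module with a continuous semilinear action of an open subgroup of $\Gamma$. Suppose that $(v_j)_{j\in J}$ is a bounded family such that $c_0(J,\Lt_K)\to M$, $e_j\mapsto v_j$, is surjective, and such that $\sup_j|\gamma v_j-v_j|\to0$ as $\gamma\to1$. Then for $m$ large there are an analytic $\Lambda_m$-module $N$ and a $\Gamma_m$-equivariant surjection $\Lt_K\hot_{\Lambda_m}N\to M$.
\end{prop}

\begin{proof}
By the open mapping theorem, for $m$ large each $\gamma_mv_j-v_j$ has a lift $u_j$ of norm at most $C^{-3}$. Apply Lemma \ref{sen} to $\sigma(e_j)=e_j+u_j$.
\end{proof}

\subsection{Affinoids}

If $E$ is a rigid space over $\Lambda_n$, we write $E_m$ for its base change to $\Lambda_m$ and $\wt E$ for its base change to $\cY^I$.

\begin{theo}\label{aff}
Let $U=\Spa(\wt R,\wt R^+)$ be an affinoid of finite type over $\cY^I$ with a continuous action of $G_K$ lifting the one on $\cY^I$. Then, for $n$ large, there is an affinoid $E$ over $\Lambda_n$ with a continuous action of $\Gamma$ such that $U\simeq\wt E$ equivariantly.
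\end{theo}

\begin{proof}
Put $\wt R_K=\wt R^{H_K}$. By Proposition \ref{Hdesc}, we have $\wt R=\Lt\hot\wt R_K$.

\emph{Step 1: there is a generating system in $\wt R_K$.} Since $\bigcup_L\wt R^{H_L}$ is dense, there is a generating system $(z_i)$ fixed by $H_L$ for some Galois extension $L/K$. Let $s$ be the family of coefficients of the polynomials $\prod_{h\in H_K/H_L}(T-hz_i)$. It lies in $\wt R_K\cap\wt R^+$, and the $z_i$ are integral over $\ZZ[s]$. Hence $\wt R$ is a finite module over the Tate algebra over $\Lt$ with variables $s$.

Generators of a finite Banach module remain generators after a small perturbation, and $\Lt\cdot\wt R_K$ is dense. So this module is generated by finitely many elements of $\wt R_K$, which we may scale into $\wt R^+$. Together with $s$, they form a family $x$ for which $\Lt\langle T\rangle\to\wt R$ is surjective. The integral closure of the image of $\Lt^\circ\langle T\rangle$ is open, is contained in $\wt R^+$ and contains the $z_i$, so it equals $\wt R^+$. Thus $x$ is a generating system. Taking invariants gives a surjection
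\[
\pi:P=\Lt_K\langle T\rangle\to\wt R_K .
\]

\emph{Step 2: descent of the polydisc.} For $m$ large, lift $\gamma_mx_i-x_i$ to $u_i\in P$ with $|u_i|\le C^{-3}$. Let $\sigma$ be the $\gamma_m$-semilinear ring endomorphism of $P$ given by $\sigma(T_i)=T_i+u_i$. Then $\pi\sigma=\gamma_m\pi$, and $|\sigma T^\nu-T^\nu|\le C^{-3}$ for all monomials. By Lemma \ref{sen}, $\sigma$ generates a continuous action of $\Gamma_m$ on $P$, and $P=\Lt_K\hot N$ with $N$ analytic. By continuity, $\Gamma_m$ acts by ring automorphisms and $\pi$ is equivariant.

\emph{Step 3: descent of the equations.} The ideal $\mathfrak a=\ker\pi$ is closed and $\Gamma_m$-stable. By Proposition \ref{known}(1), it has finitely many generators $f_j$. The family $(T^\nu f_j)$ satisfies the hypotheses of Proposition \ref{cover} for $M=\mathfrak a$, by the estimate on monomials used in Lemma \ref{auto}. So there is an equivariant surjection $\Lt_K\hot N'\to\mathfrak a$ with $N'$ analytic. By Proposition \ref{unique}, the composite $\Lt_K\hot N'\to P$ comes from a map $N'_n\to N_n$ for $n$ large. Let $R$ be the Banach cokernel of this map. It is an analytic $\Lambda_n$-module. Completed tensor products commute with Banach cokernels, so
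\[
\Lt_K\hot_{\Lambda_n}R=P/\mathfrak a=\wt R_K .
\]

\emph{Step 4: the algebra structure.} Apply Proposition \ref{unique} to the unit $\Qp\to\wt R_K$, to the multiplication $R\hot_{\Qp}R\to\wt R_K$, and to the maps $\gamma:R\to\wt R_K$, where $\gamma$ runs over representatives of $\Gamma$ modulo an open subgroup that preserves $R$. After increasing $n$, we find that $R$ is a closed $\Gamma$-stable subalgebra of $\wt R_K$.

The union of the $R_m$ is dense. After increasing $n$ again and perturbing $x$, we may therefore assume that $x$ lies in $R$. Applying $\tau_n$ to the surjection $\Lt_K\langle T\rangle\to\wt R_K$ shows that $\Lambda_n\langle T\rangle\to R$ is surjective. So $R$ is an affinoid algebra, and $R^\circ$ is the integral closure of the image of $\Lambda_n^\circ\langle T\rangle$. Since $x$ is a generating system, $E=\Spa(R,R^\circ)$ satisfies $\wt E=U$.
\end{proof}

\begin{lemm}\label{base}
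Let $E$ be a quasi-compact separated rigid space over $\Lambda_n$.
\begin{enumerate}
\item The map $\wt E\to E$ is surjective.
\item Every $H_K$-stable quasi-compact open subset of $\wt E$ is the inverse image of a quasi-compact open subset of some $E_m$.
\item If $E$ is affinoid, then $\cO(E)\to\cO(\wt E)$ is faithfully flat.
\end{enumerate}
\end{lemm}

\begin{proof}
The ring $\Lt$ is the completion, for the spectral norm, of the integral extension $\bigcup\Lambda_{L,m}$ of $\Lambda_n$. Valuations extend along integral extensions, so $\cY^I$ surjects onto each $\Spa\Lambda_{L,m}$. Surjectivity is stable under base change. Hence $\wt E$ surjects onto the base change $E_{L,m}$ of $E$ to $\Lambda_{L,m}$, which gives (1).

For (2), we may assume that $E$ is affinoid. The union of the $\cO(E_{L,m})$ is dense in $\cO(\wt E)$. A rational subset can be defined by functions that include a power of $p$, and it does not change when the other functions are slightly perturbed. So the given open subset is the inverse image of a quasi-compact open subset $V$ of some $E_{L,m}$. By surjectivity, $V$ is stable under the group $H_K/H_L$ of the Galois cover $E_{L,m}\to E_m$. It is therefore the inverse image of its image, which is open and quasi-compact.

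For (3), note that if $M$ is a finite $\cO(E)$-module, then $\cO(\wt E)\otimes M=\Lt\hot_{\Lambda_n}M$, because $\cO(\wt E)$ is noetherian. This functor is exact and faithful by Propositions \ref{known}(4) and \ref{Hdesc}.
\end{proof}

\subsection{Construction of $(\phi,\Gamma)$-spaces}

Let $\cC_n$ be the category of quasi-compact separated rigid spaces over $\Lambda_n$ with a continuous action of $\Gamma$ lifting the one on the base. Let $\wt\cC$ be the category of separated adic spaces of finite type over $\cY^I$ with such an action of $G_K$.

\begin{theo}\label{local}
The functor $E\mapsto\wt E$ is an equivalence $\varinjlim_n\cC_n\to\wt\cC$. If $\wt f$ is an open immersion, a closed immersion, surjective, smooth or \'etale, then so is $f_m$ for $m$ large, and conversely.
\end{theo}

\begin{proof}
We increase $n$ finitely many times without saying so. We also use the results already proved with $K_m$ in place of $K$. This changes neither $H_K$ nor the rings.

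\emph{Full faithfulness.} By Lemma \ref{base}, the map $\wt E\to E$ is surjective on points and injective on functions. Hence base change is faithful, even on morphisms that are not equivariant.

Let $f:\wt E\to\wt E'$ be equivariant. If $V'\subset E'$ is affinoid, then $f^{-1}(\wt V')$ is quasi-compact and $H_K$-stable. By Lemma \ref{base}(2), we can cover $E$ by finitely many affinoids $V$ such that each $f(\wt V)$ lies in some $\wt V'$. By Proposition \ref{Hdesc}, the map $f^*$ sends $\cO(V')$ into $\Lt_K\hot\cO(V)$. It commutes with an open subgroup of $\Gamma$. By Lemma \ref{auto} and Proposition \ref{unique}, it therefore comes from a morphism $V\to V'$. By faithfulness, these morphisms glue and the result commutes with $\Gamma$.

\emph{Properties of morphisms.} All the listed properties are stable under base change, so we only have to descend them. Surjectivity descends by Lemma \ref{base}(1). Open immersions descend by Lemma \ref{base}(2) and full faithfulness.

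Suppose that $\wt f$ is a closed immersion, and let $V'\subset E'$ be affinoid. Then $\wt f^{-1}(\wt V')$ is an affinoid of finite type. By Theorem \ref{aff} and full faithfulness, $V=f^{-1}(V')$ is affinoid. The map $\cO(V')\to\cO(V)$ is surjective after base change. Taking $H_K$-invariants and applying $\tau_n$ shows that it is surjective.

For smoothness, write locally $\cO(V)=P/\mathfrak a$ with $P=\cO(V')\langle T\rangle$. The morphism is smooth (resp.\ \'etale) if and only if $\mathfrak a/\mathfrak a^2\to\bigoplus_i\cO(V)\,dT_i$ is injective with projective (resp.\ zero) cokernel \cite[\S1.6]{Hub}. By Lemma \ref{base}(3), this map commutes with base change and these conditions descend.

\emph{Essential surjectivity.} Let $Z\in\wt\cC$. Suppose first that $Z$ has a finite cover by $G_K$-stable affinoids $U_i$ of finite type. By Theorem \ref{aff}, we have $U_i=\wt E_i$. The intersection $U_i\cap U_j$ comes from a $\Gamma$-stable open subset $E_{ij}\subset E_i$. Full faithfulness gives isomorphisms $E_{ij}\simeq E_{ji}$ that satisfy the cocycle condition. The glued space $E$ satisfies $\wt E=Z$. It is separated, because the maps $E_{ij}\to E_i\times E_j$ are closed immersions by what precedes.

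In general, choose a finite cover of $Z$ by affinoids $U_i$ of finite type. Choose a finite Galois extension $L/K$ such that $G_L$ stabilizes all of them, and put $\Delta=G_K/G_L$. Let $Z'=Z\times\Delta$, with $G_K$ acting diagonally. It is covered by the $G_K$-stable affinoids
\[
\coprod_{\delta\in\Delta}\delta(U_i)\times\{\delta\},
\]
so $Z'=\wt E'$ for some $E'\in\cC_n$. The group $\Delta$ acts on $Z'$ by right translation on the second factor. This action commutes with $G_K$, so it descends to $E'$. It is free on $E'$, because the fixed locus of any $\delta\ne1$ has empty base change.

Let $E=E'/\Delta$, which exists by Proposition \ref{quot}. The action of $\Gamma$ on $E$ is continuous, since the ring of an affinoid of $E$ is the ring of $\Delta$-invariants of an affinoid of $E'$. Finally, $\wt E=Z'/\Delta=Z$.
\end{proof}

\begin{defi}
For $s\ge r$, a \emph{$(\phi,\Gamma)$-space of radius $s$} consists of a quasi-compact separated morphism of rigid spaces $D\to\cA^{[s,\infty)}$, a continuous action of $\Gamma$ lifting the one on the base, and a $\Gamma$-equivariant isomorphism $\phi^*D\simeq D|_{[ps,\infty)}$ over $\cA^{[ps,\infty)}$. The category of \emph{$(\phi,\Gamma)$-spaces} is the direct limit of these categories under restriction.
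\end{defi}

The base change of $D$ to $\cY^{[s,\infty)}$ is $\phi$-equivariant, so it descends to a space $Z(D)$ over $\cX$. This is a $B$-space.

\begin{proof}[Proof of Theorem A]
Identify $\cA^{p^nI}$ with $\Spa\Lambda_n$ by means of $\phi^{-n}$. Pullback along $\phi:\cA^{p^{n+1}I}\to\cA^{p^nI}$ then becomes the transition functor $\cC_n\to\cC_{n+1}$. For $E\in\cC_n$, put
\[
b_0(E)=\phi^*\bigl(E|_{[p^nr,p^nr]}\bigr),\qquad b_1(E)=E|_{[p^{n+1}r,p^{n+1}r]}.
\]
Both are objects of $\cC_n$, because a boundary circle is an open affinoid of the annulus. The same formulas define two endofunctors of $\wt\cC$. The functors $b_0$ and $b_1$ commute with the transition functors and with $E\mapsto\wt E$.

The annuli $\cA^{p^jI}$ with $j\ge n$ form an open cover of $\cA^{[p^nr,\infty)}$. Consecutive ones meet along a circle, and there are no other intersections. By gluing the spaces $(\phi^{j-n})^*E$, we see that a $(\phi,\Gamma)$-space of radius $p^nr$ is the same thing as an object $E\in\cC_n$ with an isomorphism $b_0(E)\simeq b_1(E)$.

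Likewise, $\cX$ is obtained from $\cY^I$ by gluing its two boundary circles along $\phi$. So a $B$-space is the same thing as an object $Z\in\wt\cC$ with an isomorphism $b_0(Z)\simeq b_1(Z)$. Theorem A now follows from Theorem \ref{local}.
\end{proof}

\section{$(\phi,\Gamma)$-spaces}

In this chapter we deduce Theorems B, C and D from Theorem A, and we discuss its hypotheses.

\subsection{Coherent sheaves and torsors}

Group actions on sheaves and torsors are always assumed continuous. Equivariant objects on a $(\phi,\Gamma)$-space, and morphisms between them, are taken in the limit $s\to\infty$.

\begin{proof}[Proof of Theorem B(1)]
Equivariant coherent sheaves $\mathcal F$ on $Z$ correspond contravariantly to diagrams of $B$-spaces $Z\to Z'\to Z$ in which the composite is the identity and the first map is a closed immersion with square-zero ideal. The correspondence is given by $\cO_{Z'}=\cO_Z\oplus\mathcal F$. The same holds on $D$. By Theorem A these diagrams correspond to each other, since the vanishing of the square of an ideal can be checked after a faithfully flat base change. Local freeness can be checked in the same way.
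\end{proof}

Let $G$ be a rigid analytic group over $\Qp$. It is smooth and separated. A \emph{$G$-torsor} on an adic space $S$ is a smooth surjective morphism $P\to S$ with a right action of $G$ such that $P\times G\to P\times_SP$ is an isomorphism. If $G$ is not quasi-compact, then $P$ is not of finite type, and Theorem A does not apply to it directly.

We use the fact that a smooth surjection has sections locally for the \'etale topology. To see this, one reduces to an open subset of a relative polydisc. Every geometric point of the base lifts to it \cite[Lemma 9.5]{SchD}, and the coordinates of the lift can be approximated by functions on an \'etale neighbourhood.

\begin{lemm}\label{repr}
Let $U\to S$ be a smooth surjection of separated rigid spaces over $K_0$. Let $c:U\times_SU\to G$ satisfy $c(u,v)c(v,w)=c(u,w)$. Then the \'etale sheaf obtained from $U\times G$ by the descent datum $c$ is a rigid space, and is a $G$-torsor on $S$.
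\end{lemm}

\begin{proof}
The question is local on $S$, and the sheaf is isomorphic to $G$ locally for the \'etale topology. An \'etale map is locally an open immersion followed by a finite \'etale map \cite[Lemma 2.2.8]{Hub}. After shrinking $S$ and taking a Galois closure, we obtain a finite Galois cover $S'\to S$ over which the sheaf is locally isomorphic to $G$ for the analytic topology. Its pullback to $S'$ is then a separated rigid space, by gluing. We conclude by Proposition \ref{quot}.
\end{proof}

\begin{proof}[Proof of Theorem B(2)]
Define a \emph{cocycle} on $Z$ to be a smooth surjection of $B$-spaces $U\to Z$ together with a $G_K$-invariant map $c:U\times_ZU\to G$ satisfying the identity of Lemma \ref{repr}. Define cocycles on $D$ in the same way, with $c$ invariant under $\phi$ and $\Gamma$.

An invariant map from a $B$-space to $G$ has its image in a quasi-compact open subset $G_0$. It is thus a morphism to the $B$-space $\cX\times G_0$. The same holds for $(\phi,\Gamma)$-spaces. By Theorem A, invariant maps to $G$ correspond on the two sides, and hence so do cocycles.

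Every equivariant torsor $P$ on $Z$ comes from a cocycle. Indeed, smooth maps are open, so some quasi-compact open subset of $P$ surjects onto $Z$. Let $U$ be the union of its finitely many $G_K$-translates, and define $c$ by $v=u\cdot c(u,v)$. For a torsor on $D$, do the same over $[s,ps]$, take the union of the pullbacks by all $\phi^j$ with $j\ge0$, and restrict to $[p^2s,\infty)$.

Suppose that $P$ and $P'$ come from $(U,c)$ and $(U',c')$. By descent along smooth surjections, equivariant morphisms $P\to P'$ are in bijection with invariant maps $b$, from the fibre product of $U'$ and $U$ to $G$, such that
\[
b(u',u)=c'(u',v')\,b(v',v)\,c(v,u).
\]
This description is the same on $D$ and on $Z$, so base change is fully faithful.

Finally, let $P$ be an equivariant torsor on $Z$. Choose a cocycle for it and descend that cocycle to a cocycle $(U,c)$ on $D$. Lemma \ref{repr} gives a torsor $P_0$ on $D$ with actions of $\phi$ and $\Gamma$. The action of $\Gamma$ is continuous: an affinoid $V\subset P_0$ is the image of a quasi-compact open subset $V'\subset U\times G$, and $\cO(V)$ is a closed subring of $\cO(V')$. The base change of $P_0$ has the same cocycle as $P$, so it is isomorphic to $P$.
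\end{proof}

\subsection{Vector fields}

A \emph{vector field} on a rigid space over $K_0$ is a continuous $K_0$-linear derivation of its structure sheaf. Suppose that $\Gamma$ acts continuously. By Lemma \ref{auto}, on each affinoid the series $\nabla=\log(\gamma)/\log\chi(\gamma)$ converges for $\gamma\ne1$ close to $1$, where $\chi$ is the cyclotomic character. This defines a vector field, and $\gamma=\exp(\log\chi(\gamma)\cdot\nabla)$ on that affinoid for $\gamma$ close to $1$. On the annulus we have $\nabla=t(1+X)\,d/dX$ \cite[\S4.1]{Ber02}.

\begin{proof}[Proof of Theorem C]
Let $E$ be a quasi-compact separated rigid space with a vector field $\nabla$, and choose a finite affinoid cover. For $m$ large and $\gamma\in\Gamma_m$, the series $\exp(\log\chi(\gamma)\cdot\nabla)$ converges on the rings of these affinoids and of their intersections. It commutes with the restriction maps, so it defines a continuous action of $\Gamma_m$ on $E$. By the same formula, a morphism between two such spaces respects the vector fields if and only if it commutes with $\Gamma_m$ for $m$ large.

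As in the proof of Theorem A, a $(\phi,\nabla)$-space is given by one quasi-compact space $E$ and one isomorphism $b_0(E)\simeq b_1(E)$. Hence the category of $(\phi,\nabla)$-spaces is the direct limit of the categories of $(\phi,\Gamma_m)$-spaces. Part (1) follows from Theorem A for the fields $K_m$.

For (2), we may take $r$ such that $p^{j-1}(p-1)$ lies in the interior of $I$ for a large $j$. The map $\theta\circ\phi^{-j}:\Lt\to\Cp$ is surjective and equivariant. Its kernel is generated by $Q_j=\phi^j(X)/\phi^{j-1}(X)$, and $\Lambda_n/Q_j=K_{j+n}$ \cite[\S4.2]{Ber02}. So $Z$ is an object of $\wt\cC$, and $Z=\wt E$ by Theorem \ref{local}. The function $Q_j$ is zero on $Z$, hence on $E$. Thus $E$ is a rigid space over $K_{j+n}$, and $Z$ is its base change to $\Cp$.

The vector field $\nabla$ of $E$ is $K_{j+n}$-linear. Let $\Theta$ be its $\Cp$-linear extension to $Z$. By full faithfulness, $\Theta$ does not depend on $E$. In particular, it is zero if $Z$ descends to $K$. Conversely, if $\Theta=0$, then $\Gamma_m$ acts trivially on $E$ for some $m\ge j+n$. The group $\Gal(K_m/K)$ then acts freely on the base change of $E$ to $K_m$. The quotient, given by Proposition \ref{quot}, is a descent of $Z$ to $K$.
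\end{proof}

\begin{proof}[Proof of Theorem D]
Write $Z=Z(D)$. By Lemma \ref{base}(3), $D$ is reduced. Temkin \cite[\S5.2]{Tem} desingularizes every reduced quasi-compact rigid space of characteristic $0$ by a finite sequence of blow-ups with nowhere dense centres, functorially for regular morphisms. Since $\phi$ is \'etale, the sequences over the intervals $[p^js,p^{j+1}s]$ glue to a finite sequence $D'\to D$ whose centres are stable under $\phi$ and $\Gamma$.

The action of $\Gamma$ remains continuous at each step. Indeed, let $f=(f_i)$ generate the ideal of a centre on an affinoid. By the open mapping theorem, $\gamma f=U_\gamma f$ with matrices $U_\gamma$ that tend to $1$ as $\gamma\to1$. So the charts $\{|f_i|\le|f_j|\text{ for all }i\}$ of the blow-up are stable under an open subgroup, which acts continuously on them. Hence $D'$ is a $(\phi,\Gamma)$-space, and it is smooth over $K_0$.

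On $D'$ we have $\nabla(X)=t(1+X)$, so the form $dX$ does not vanish where $t\ne0$. The map from $D'$ to the annulus is therefore smooth there. Blow-ups commute with flat base change, so $Z'=Z(D')$ has the required properties.
\end{proof}

\subsection{The finiteness hypothesis}\label{hyp}

Let $Z$ be separated and only locally of finite type over $\cX$, with a continuous action of $G_K$. Then $Z$ is the filtered union of its invariant quasi-compact open subsets, and every morphism from a $B$-space to $Z$ factors through one of them. By Theorem A, such spaces are equivalent to ind-objects of the category of $(\phi,\Gamma)$-spaces whose transition maps are open immersions. Theorem B shows that for torsors a single radius suffices. In general it does not.

\begin{exem}
Let $K=\Qp$. We first find $\ell\in\Cp^\times$ such that $\sigma(\ell)\notin\Qp\ell$ for all $\sigma\ne1$ in $G_{\Qp}$. For $L/\Qp$ finite Galois, consider the set of $\ell$ such that $\sigma(\ell)\in\Zp^\times\ell$ for some $\sigma\notin G_L$. It is closed, by compactness. It contains no generator of a normal basis of a Galois extension $L'\supset L$ of $\Qp$, and such generators are dense. Baire's theorem gives $\ell$.

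A non-trivial sequence $z=(z_n)$ in $1+\mathfrak m_{\Cp}$ with $z_{n+1}^p=z_n$ defines a point of $|\cY|/H_K$, by $[\varepsilon^{1/p^n}]\mapsto z_n$. The group $\Gamma\times\phi^\ZZ=\Qp^\times$ acts by raising to powers. So $z$ and $z'$ have the same image in $|\cX|/G_K$ if and only if $z'=\sigma(z)^a$ with $\sigma\in G_{\Qp}$ and $a\in\Qp^\times$.

Choose $z$ with $\log z_0=\ell$. The corresponding $G_K$-orbit in $\cX$ is closed, since it is compact and its points have no proper specialization. Let $Z$ be its complement. For $n$ large, the points $z^{1/p^n}$ and $z^{1/p^n}\varepsilon$ have the same image in $\cA^{[s,\infty)}$. The first does not lie over $Z$. The second does, because taking logarithms in $z^{1/p^n}\varepsilon=\sigma(z)^a$ would give $\sigma=1$ and $a=p^{-n}$. Now the image in $\cY^{[s,\infty)}$ of any base change from $\cA^{[s,\infty)}$ is a union of fibres. Hence $Z$ does not come from a rigid space over $\cA^{[s,\infty)}$, for any $s$.
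\end{exem}

The next example shows that noetherianity is really needed in Step 3 of the proof of Theorem \ref{aff}.

\begin{exem}
Let $K=\Qp$ and $P=\Lt_K\hot_{\Qp}\Cp$, with $\Gamma$ acting trivially on $\Cp$. Then $\Spa P$ is a perfectoid annulus. Let $z$ be a $\Cp$-point with $\log z_0\ne0$, and let $\mathfrak a$ be the closed $\Gamma$-stable ideal of functions that vanish on $\Gamma z$. This orbit has infinite image in the annulus with ring $\Lambda_n\hot\Cp$, so $\mathfrak a\cap(\Lambda_n\hot\Cp)=0$ for all $n$.

However, $\mathfrak a\ne0$. The diamond of $\Spa P$ is open in $\Spd\widehat K_\infty\times\Spd\Cp$, and the first projection defines another untilt, which is open in $\cY\times_{\Qp}\Spa\widehat K_\infty$. In that untilt, $\Gamma z$ is the fibre over a classical point of $\cY$, so it is Zariski closed. Being Zariski closed does not depend on the untilt \cite[Remark 7.5]{BS}. Thus $\Gamma z$ is a proper Zariski closed subset of $\Spa P$, and $\mathfrak a$ is a non-zero ideal that does not come from any finite level.
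\end{exem}

\appendix
\section{Index of notation}

\noindent Introduction: $k$, $K_0$, $K$, $K_n$, $G_K$, $H_K$, $\Gamma$, $\Cp$, $X$, $t$.

\noindent \S1.1: $\cY^I$, $\cX$, $\infty$, $\cA^I$, $r$, $I$, $\Lt$, $\Lt_L$, $\Lambda_{L,n}$, $\Lambda_n$, $\Gamma_n$, $\gamma_n$, $C$, $\tau_n$, $\Lambda_n^\perp$.

\noindent \S2.1: $N_m$, $c_0(J,\Lt_K)$. \quad \S2.2: $E_m$, $\wt E$. \quad \S2.3: $\cC_n$, $\wt\cC$, $Z(D)$, $b_0$, $b_1$.

\noindent \S3.2: $\chi$, $\nabla$, $Q_j$, $\Theta$.

\begin{thebibliography}{99}
\bibitem{Ber02} L. Berger, \emph{Repr\'esentations $p$-adiques et \'equations diff\'erentielles}, Invent. Math. 148 (2002).
\bibitem{Ber08} L. Berger, \emph{B-paires et $(\varphi,\Gamma)$-modules}, arXiv:0704.1083.
\bibitem{BC} L. Berger, P. Colmez, \emph{Familles de repr\'esentations de de Rham et monodromie $p$-adique}, Ast\'erisque 319 (2008).
\bibitem{BS} B. Bhatt, P. Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. 196 (2022).
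\bibitem{CC} F. Cherbonnier, P. Colmez, \emph{Repr\'esentations $p$-adiques surconvergentes}, Invent. Math. 133 (1998).
\bibitem{Col} P. Colmez, \emph{Espaces vectoriels de dimension finie et repr\'esentations de de Rham}, Ast\'erisque 319 (2008).
\bibitem{CT} B. Conrad, M. Temkin, \emph{Non-archimedean analytification of algebraic spaces}, J. Algebraic Geom. 18 (2009).
\bibitem{DMY} H. Diao, Y. S. Moon, Z. Yao, \emph{Relative $(\varphi,\Gamma)$-modules and $p$-adic differential equations}, arXiv:2609.08179.
\bibitem{FF} L. Fargues, J.-M. Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque 406 (2018).
\bibitem{Heu} B. Heuer, \emph{Moduli spaces in $p$-adic non-abelian Hodge theory}, arXiv:2207.13819.
\bibitem{Hub} R. Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Vieweg, 1996.
\bibitem{Ked} K. S. Kedlaya, \emph{Noetherian properties of Fargues--Fontaine curves}, Int. Math. Res. Not. (2016).
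\bibitem{KL} K. S. Kedlaya, R. Liu, \emph{Relative $p$-adic Hodge theory, II: Imperfect period rings}, arXiv:1602.06899.
\bibitem{KP} K. S. Kedlaya, J. Pottharst, \emph{On categories of $(\varphi,\Gamma)$-modules}, Proc. Sympos. Pure Math. 97.2 (2018).
\bibitem{Pan} L. Pan, \emph{On locally analytic vectors of the completed cohomology of modular curves}, Forum Math. Pi 10 (2022).
\bibitem{Por} G. Porat, \emph{Locally analytic vector bundles on the Fargues--Fontaine curve}, arXiv:2204.11354.
\bibitem{RC} J. E. Rodr\'iguez Camargo, \emph{Geometric Sen theory over rigid spaces}, arXiv:2205.02016.
\bibitem{SchLT} P. Scholze, \emph{On the $p$-adic cohomology of the Lubin--Tate tower}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018).
\bibitem{SchD} P. Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.
\bibitem{Sen80} S. Sen, \emph{Continuous cohomology and $p$-adic Galois representations}, Invent. Math. 62 (1980).
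\bibitem{Sen93} S. Sen, \emph{An infinite dimensional Hodge--Tate theory}, Bull. Soc. Math. France 121 (1993).
\bibitem{Tem} M. Temkin, \emph{Functorial desingularization of quasi-excellent schemes in characteristic zero: the nonembedded case}, Duke Math. J. 161 (2012).
\end{thebibliography}

\end{document}
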